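\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Rise}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[A short proof of the linear cotype bound]
{A Short Proof of the Linear Cotype Bound\\
for Nonlinear Spectral Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B20, 46B42, 46B07, 05C48, 05C50}
\keywords{nonlinear spectral gap, expander graph, cotype, unconditional basis,
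Perron eigenvector, time reversal}

\begin{document}

\begin{abstract}
Polavarapu proved that a regular graph \(G\) with normalized spectral gap
at least \(\delta\) satisfies
\(\gamma(G,\norm{\cdot}_X^p)^{1/p}\lesssim pqCK/\delta\) for every real
Banach space \(X\) that has a \(K\)-unconditional basis and cotype \(q\)
with constant \(C\). We give a short, self-contained proof. It follows one
random walk for a fixed number of steps. A coordinate that keeps its sign
along the walk is charged to one of the two endpoints, and a Perron
eigenvector decides which. The argument needs no network flows, no
reduction to indicator functions, and no extrapolation in \(p\). It gives
the stronger bound
\[
 \gamma(G,\norm{\cdot}_X^p)^{1/p}\leq\frac{20K(p+q+q\log C)}{\delta}.
\]
\end{abstract}

\maketitle

\section{Introduction}

Label each vertex of a long cycle by its distance from a fixed vertex.
Neighboring labels differ by at most one, yet two labels chosen at random
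differ on average by a fixed fraction of the length of the cycle. A
spectral gap prevents this behavior.

To be precise, consider a \(d\)-regular graph \(G=(V,E)\) with \(n\)
vertices and second largest adjacency eigenvalue \(\lambda_2(G)\). Given a
real normed space \(X\) and \(p\geq1\), write
\(\gamma(G,\norm{\cdot}_X^p)\) for the best constant \(\gamma\) in the
Poincar\'e inequality
\begin{equation}\label{eq:gamma}
 \frac1{n^2}\sum_{u,v\in V}\norm{f(u)-f(v)}_X^p
 \leq\frac{\gamma}{|E|}\sum_{\{u,v\}\in E}\norm{f(u)-f(v)}_X^p
 \qquad(f:V\to X).
\end{equation}
For \(X=\R\) and \(p=2\) this constant is the reciprocal of the normalized
gap \(1-\lambda_2(G)/d\). Throughout, logarithms are natural, and
\(\lesssim\) hides a factor that depends only on its subscripts.

For which other targets does the scalar gap control \(\gamma\)? We make
two assumptions on \(X\). The first is that \(X\) has a Schauder basis
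\((e_j)\) that is \(K\)-unconditional, meaning that
\(\norm{\sum_j\pm c_je_j}_X\leq K\norm{\sum_jc_je_j}_X\) for all finite
sums and all signs. The second is that \(X\) has cotype
\(q\in[2,\infty)\) with constant \(C\geq1\), meaning that
\begin{equation}\label{eq:cotype}
 \sum_i\norm{x_i}_X^q\leq C^q\,\E\Big\lVert\sum_i\eps_ix_i\Big\rVert_X^q
\end{equation}
for all finite families \((x_i)\) in \(X\), where the \(\eps_i\) are
independent uniform signs.

Under these assumptions Polavarapu~\cite[Theorem~1.1]{Pol} obtained a
bound that is linear in \(q\). The purpose of this note is to give a
simpler proof of that theorem, in the following form.

\begin{theorem}\label{thm:main}
Let \(d\geq3\) and \(0<\delta\leq1\), and let \(G\) be a finite simple
\(d\)-regular graph with
\begin{equation}\label{eq:gap}
 \lambda_2(G)\leq(1-\delta)d.
\end{equation}
Suppose that the real Banach space \(X\) has a \(K\)-unconditional
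Schauder basis and has cotype \(q\in[2,\infty)\) with constant \(C\).
Then, for every \(1\leq p<\infty\),
\begin{equation}\label{eq:main}
 \gamma(G,\norm{\cdot}_X^p)^{1/p}
 \leq\frac{20K(p+q+q\log C)}{\delta}
 \leq\frac{30\,pqCK}{\delta}.
\end{equation}
In particular, \(\gamma(G,\norm{\cdot}_X)\leq30\,qCK/\delta\).
\end{theorem}

Up to the numerical factor, the last expression in \eqref{eq:main} is the
bound of \cite{Pol}. The middle one is a by-product of our proof. Banach
lattices are then covered by the deduction used in
\cite[Remark~1.9]{ADTT} and \cite[Corollary~1.2]{Pol}.

\begin{corollary}\label{cor:lattice}
For \(G\) as in Theorem~\ref{thm:main}, the bound \eqref{eq:main} holds
with \(K=2\) for every real Banach lattice \(X\) of cotype \(q\) with
constant \(C\).
\end{corollary}

\begin{proof}
Every finite-dimensional subspace of a Banach lattice lies in a
finite-dimensional subspace that has a \(2\)-unconditional basis
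(\cite[Proposition~1]{Maurey}, as stated in \cite[Remark~1.9]{ADTT}).
Given \(f:V\to X\), apply the theorem to such a subspace containing
\(f(V)\).
\end{proof}

\subsection*{The time-reversal argument}
Translate \(f\) so that each coordinate has median zero, and run a
stationary random walk for \(t\) steps. If a coordinate reaches or crosses
zero, its initial size is at most its total variation along the walk. We
would like the other coordinates to carry only a small part of the norm.
By cotype, this is so if each coordinate has a small chance of keeping its
sign, whatever the starting vertex.

That chance need not be small. A walk started deep inside the set \(S\)
where the coordinate is positive cannot leave \(S\) in \(t\) steps.
However, the values at the two ends of the walk differ by at most the
total variation, so we may charge the coordinate to either end. We choose
the end at which the Perron eigenvector of the subgraph induced on \(S\)
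is smaller. By Markov's inequality, a walk from any given vertex is then
charged to its start with probability at most \(e^{-\delta t/2}\). When
\(t\) is of order \((p+q+q\log C)/\delta\), the coordinates charged to the
start carry at most a quarter of the norm on average. By time reversal the
same holds at the other end, and the edges of the walk must account for
the remaining half.

\subsection*{Relation to earlier estimates}
Bounds independent of \(n\) for these targets first came from the sphere
homeomorphisms of Odell and Schlumprecht~\cite{OS}, through the transfer
arguments of Ozawa~\cite{Ozawa} and Naor~\cite{NaorComparison}. For
\(K=1\) they give
\(\gamma(G,\norm{\cdot}_X^2)\lesssim(qC)^{O(q)}\delta^{-8}\); see
\cite[Theorem~A.2]{ADTT}. Altschuler, Dodos, Tikhomirov, and
Tyros~\cite[Theorem~1.6]{ADTT} proved a bound of order \(q^{10}C^2K^3\)
at \(p=1\) for graphs with long-range expansion. For \(X=\ell_q\), linear
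dependence on \(q\) goes back to Matou\v{s}ek~\cite{Matousek} when
\(p=q\) and to Naor~\cite{NaorComparison} when \(p=2\).

The closest work is \cite{Pol}, which contains the only earlier proof of
the bound \(pqCK/\delta\) that we know. That proof encodes \(f\) by signed
indicators in a larger normed space. It establishes a boundary estimate
for the killed walk, and uses it to verify the cut conditions in a flow
network that distributes weight over exit edges and exit times. It then
applies cotype at each edge and time, sums over the times, and
extrapolates from \(p=1\). Here Lemma~\ref{lem:rising} takes the place of
the boundary estimate and the flow, and we never ask where or when a walk
exits. Cotype is applied at a vertex, to the vector \(f(v)\) itself. This
is why real coordinates and all exponents \(p\) can be treated directly.

Several ingredients are borrowed. Centering at coordinatewise medians
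appears in \cite{ADTT,Pol}, and the use of walks killed on leaving the
sign sets is from \cite{Pol}. The eigenvalue bound \eqref{eq:rho} is
standard and is also the first step of \cite[Lemma~2.1]{Pol}. Our
Lemmas~\ref{lem:disjoint} and~\ref{lem:random-set} are simpler variants,
for sets of coordinates, of \cite[Lemmas~3.1 and~3.2]{Pol}. They use the
same renorming and the same device of independent copies; see also
\cite[Proposition~3.4]{ADTT}. Lemma~\ref{lem:rising} adapts to walks the
fact behind Wilf's coloring bound~\cite{Wilf}: the vertices of a graph can
be ordered so that the number of later neighbors of each vertex is at most
the largest eigenvalue. Running a walk until an error term can be absorbed
is also a familiar step; see, for example, \cite{NaorGap}. What we add is
the charging rule, expressed by the pointwise inequality
\eqref{eq:pointwise}. All three lemmas are proved below, and the only
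outside result used for Theorem~\ref{thm:main}, beyond elementary
inequalities and the spectral theorem, is the Perron--Frobenius theorem.

\section{Walks that stay in a set of vertices}\label{sec:walks}

Let \(G\) satisfy \eqref{eq:gap} and fix an integer \(t\geq1\). A
\emph{walk} will mean a sequence \(w=(w_0,\ldots,w_t)\) of vertices in
which consecutive terms are adjacent. Its reversal is
\(\overline w=(w_t,\ldots,w_0)\), and it \emph{lies in} \(S\) if all its
vertices belong to \(S\). Let \(W\) be uniformly distributed on the
\(nd^t\) walks. This is simple random walk from a uniform starting vertex.
Each step \(\{W_{s-1},W_s\}\) is a uniform edge, and \(\overline W\) has
the same law as \(W\). We write \(\Prob_v\) for probability conditioned on
\(W_0=v\).

\begin{lemma}\label{lem:rising}
For every \(S\subseteq V\) with \(|S|\leq n/2\), there is a family
\(\Rise(S)\) of walks lying in \(S\) such that
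\begin{enumerate}
\item[(a)] if \(w\) lies in \(S\), then \(w\in\Rise(S)\) or
\(\overline w\in\Rise(S)\);
\item[(b)] \(\Prob_v(W\in\Rise(S))\leq e^{-\delta t/2}\) for every
\(v\in S\).
\end{enumerate}
\end{lemma}

\begin{proof}
A walk lying in \(S\) stays in one component of the induced subgraph.
Treating the components separately, we may assume that this subgraph is
nonempty and connected. Let \(P\) be the adjacency matrix of \(G\) divided
by \(d\), and let \(T\) be its \(S\times S\) submatrix. By the
Perron--Frobenius theorem, the adjacency matrix of a finite connected
graph has a strictly positive eigenvector. Thus \(T\phi=\rho\phi\) for
some \(\phi:S\to(0,\infty)\) and \(\rho\geq0\).

Normalize so that \(\sum_v\phi(v)^2=1\), and set \(\phi=0\) outside
\(S\). By Cauchy--Schwarz, the component of \(\phi\) along the constants
has squared length \(b=(\sum_v\phi(v))^2/n\leq|S|/n\leq1/2\). Hence
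\eqref{eq:gap} gives
\begin{equation}\label{eq:rho}
 \rho=\langle P\phi,\phi\rangle\leq b+(1-\delta)(1-b)\leq1-\delta/2.
\end{equation}

Let \(\Rise(S)\) consist of the walks lying in \(S\) with
\(\phi(w_t)\geq\phi(w_0)\). Then (a) is immediate, and for \(v\in S\),
\[
 \Prob_v(W\in\Rise(S))
 =\sum_{\substack{u\in S\\ \phi(u)\geq\phi(v)}}T^t(v,u)
 \leq\frac{(T^t\phi)(v)}{\phi(v)}=\rho^t\leq e^{-\delta t/2}.\qedhere
\]
\end{proof}

\section{Cotype and random sets of coordinates}\label{sec:cotype}

Suppose for now that \(X\) is finite-dimensional, and use its basis to
identify it with \(\R^k\). Absolute values, products, and inequalities of
vectors are taken coordinatewise. In particular, \(z\one_B\) is the
restriction of \(z\) to a set of coordinates \(B\). Put
\[
 U(x)=\max_{\sigma\in\{-1,1\}^k}\norm{\sigma x}_X.
\]
This is a norm, and \(\norm{x}_X\leq U(x)\leq K\norm{x}_X\). It is also
monotone: if \(|x|\leq|y|\), then \(x\) is a convex combination of the
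vectors \(\sigma y\), so \(U(x)\leq U(y)\).

\subsection{Disjoint sets}
Cotype says that a vector cannot have many large disjoint pieces.

\begin{lemma}\label{lem:disjoint}
If \(z\in\R^k\) and \(B_1,\ldots,B_N\) are disjoint sets of coordinates,
then \(\sum_iU(z\one_{B_i})^q\leq C^qU(z)^q\).
\end{lemma}

\begin{proof}
Let \(x_i\) be a sign change of \(z\one_{B_i}\) with
\(\norm{x_i}_X=U(z\one_{B_i})\). Disjointness gives
\(|\sum_i\eps_ix_i|\leq|z|\), so \(\norm{\sum_i\eps_ix_i}_X\leq U(z)\)
for all signs. Now apply \eqref{eq:cotype}.
\end{proof}

\subsection{Sparse random sets}
Independent copies of a sparse random set are nearly disjoint, so such a
set carries little of the norm. Fix \(p\geq1\) and put
\begin{equation}\label{eq:a}
 a=\tfrac12\,8^{-(p+q)}C^{-q}.
\end{equation}
No independence between coordinates is assumed in the next lemma.

\begin{lemma}\label{lem:random-set}
Let \(A\) be a random set of coordinates with \(\Prob(j\in A)\leq a\) for
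every \(j\). Then \((\E U(z\one_A)^p)^{1/p}\leq U(z)/4\) for every
\(z\geq0\).
\end{lemma}

\begin{proof}
We may assume that \(U(z)=1\). Put \(m=p+q\) and
\(N=\lceil1/(2a)\rceil\). Let \(A_1,\ldots,A_N\) be independent copies of
\(A\), and form the disjoint sets
\(B_i=A_i\setminus\bigcup_{l\ne i}A_l\). Given \(A_i\), each of its
elements is removed with probability at most \((N-1)a\leq1/2\). Therefore
\(z\one_{A_i}\leq2\,\E[z\one_{B_i}\mid A_i]\). Monotonicity, Jensen's
inequality, and the bound \(U(z\one_{B_i})\leq1\) give
\[
 \E U(z\one_A)^m\leq2^m\,\E U(z\one_{B_i})^m\leq2^m\,\E U(z\one_{B_i})^q.
\]
Averaging over \(i\) and using Lemma~\ref{lem:disjoint}, we get
\(\E U(z\one_A)^m\leq2^mC^q/N\leq4^{-m}\). The claim follows because
\(p\leq m\).
\end{proof}

\section{The Poincar\'e inequality}\label{sec:poincare}

We take the walk just long enough for Lemma~\ref{lem:rising} to supply
the hypothesis of Lemma~\ref{lem:random-set}.

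\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both sides of \eqref{eq:gamma} are continuous in the finitely many values
of \(f\). We may therefore assume that these values lie in the span of
finitely many basis vectors, and work in \(\R^k\) with the norm \(U\) of
Section~\ref{sec:cotype}. After translating \(f\) by its vector of
coordinatewise medians, we may also assume that each of the sets
\[
 S_j^+=\{v:f(v)_j>0\},\qquad S_j^-=\{v:f(v)_j<0\}
\]
has at most \(n/2\) elements. With \(a\) as in \eqref{eq:a}, take walks
of length \(t=\lceil(2/\delta)\log(1/a)\rceil\). For a walk \(w\), define
the set of coordinates charged to its start, and their contribution, by
\[
 A(w)=\{j:w\in\Rise(S_j^+)\cup\Rise(S_j^-)\},\qquad
 h(w)=|f(w_0)|\,\one_{A(w)}.
\]

We claim that every walk satisfies
\begin{equation}\label{eq:pointwise}
 |f(w_0)|\leq\sum_{s=1}^t|f(w_s)-f(w_{s-1})|+h(w)+h(\overline w).
\end{equation}
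Fix a coordinate \(j\). If \(j\in A(w)\), then \(h(w)_j=|f(w_0)_j|\). If
\(j\in A(\overline w)\), then \(h(\overline w)_j=|f(w_t)_j|\), and the
claim is the triangle inequality. In the remaining case \(w\) lies in
neither \(S_j^+\) nor \(S_j^-\), by Lemma~\ref{lem:rising}(a). Then
\(f(w_0)_jf(w_s)_j\leq0\) for some \(s\), so
\(|f(w_0)_j|\leq|f(w_s)_j-f(w_0)_j|\), and the sum alone suffices. This
proves \eqref{eq:pointwise}.

Put
\[
 M=\Big(\frac1n\sum_{v\in V}U(f(v))^p\Big)^{1/p},\qquad
 \Delta=\Big(\frac1{|E|}\sum_{\{u,v\}\in E}U(f(u)-f(v))^p\Big)^{1/p}.
\]
A vertex \(v\) belongs to at most one of \(S_j^+\) and \(S_j^-\), so
Lemma~\ref{lem:rising}(b) gives
\(\Prob_v(j\in A(W))\leq e^{-\delta t/2}\leq a\) for all \(v\) and \(j\).
Apply Lemma~\ref{lem:random-set} under \(\Prob_v\) with \(z=|f(v)|\), and
average the \(p\)th powers over \(v\). This gives
\((\E U(h(W))^p)^{1/p}\leq M/4\). The same bound holds for
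\(h(\overline W)\), which has the same law. Now apply the monotone norm
\(U\) to \eqref{eq:pointwise} with \(w=W\), and take \(L_p\) norms:
\[
 M\leq t\Delta+\tfrac14M+\tfrac14M.
\]
Thus \(M\leq2t\Delta\). Since \(\norm{\cdot}_X\leq U\), Minkowski's
inequality bounds the \(p\)th root of the left side of \eqref{eq:gamma}
by \(2M\leq4t\Delta\). Since \(U\leq K\norm{\cdot}_X\), we conclude that
\(\gamma(G,\norm{\cdot}_X^p)^{1/p}\leq4Kt\).

Finally, \(\delta\leq1\) and \(p+q\geq3\) give
\[
 \delta t\leq1+2\log2+2(p+q)\log8+2q\log C\leq5(p+q+q\log C).
\]
This proves the first inequality in \eqref{eq:main}. The second follows
from \(q+q\log C\leq qC\leq pqC\) and \(p\leq pqC/2\).
\end{proof}

\section{Sharpness and distortion}\label{sec:sharpness}

The proof of Theorem~\ref{thm:main} is complete, and we end with two
comments on the bound. Polavarapu~\cite[Proposition~5.1]{Pol} showed that
the factor \(q/\delta\) is necessary, by mapping a Cartesian power of a
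cubic expander into an \(\ell_1\)-sum of copies of \(\ell_q^N\). The same
example with \(\ell_\infty^N\) in place of \(\ell_q^N\) accounts for the
factor \(\log C\). We will use the fact that the mean distance in a
connected \(d\)-regular graph on \(n\) vertices is \(\gtrsim_d\log n\),
because a ball of radius \(R\) has at most \(d^{R+1}\) vertices.

\begin{proposition}\label{prop:sharpness}
There is an absolute constant \(\delta_0>0\) with the following property.
For all \(q\geq2\), \(C\geq3\), and \(0<\delta\leq\delta_0\), some \(G\)
and \(X\) satisfy the hypotheses of Theorem~\ref{thm:main} with \(K=1\)
and
\[
 \gamma(G,\norm{\cdot}_X^p)^{1/p}\gtrsim\frac{q\log C}{\delta}
 \qquad(1\leq p<\infty).
\]
\end{proposition}

\begin{proof}
For some \(\delta_0\in(0,1]\), there is a simple cubic graph \(H\) with
\(\lambda_2(H)\leq3(1-\delta_0)\) of every even order \(N\geq4\). Indeed,
a random cubic graph has \(\lambda_2\leq2\sqrt2+o(1)\) with probability
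tending to one~\cite{Friedman}, and any connected cubic graph will do for
the finitely many remaining orders. Let \(N\) be the largest even integer
with \(\sqrt2\,N^{1/q}\leq C\). Then \(N\geq4\) and
\(N^2\geq N+2>(C/\sqrt2)^q\), so \(\log N\gtrsim q\log C\).

Put \(L=\lfloor\delta_0/\delta\rfloor\), and let \(G\) be the \(L\)th
Cartesian power of \(H\). It has degree \(3L\), and
\(\lambda_2(G)=3(L-1)+\lambda_2(H)\leq3L(1-\delta)\). Let \(X\) be the
\(\ell_1\)-sum of \(L\) copies of \(\ell_\infty^N\), whose coordinate
basis is \(1\)-unconditional. Khintchine's inequality
\((\sum_ic_i^2)^{1/2}\leq\sqrt2\,\E|\sum_i\eps_ic_i|\) \cite{Szarek}
shows that vectors \(y_i\in\ell_\infty^N\) satisfy
\[
 \Big(\sum_i\norm{y_i}_\infty^q\Big)^{1/q}
 \leq N^{1/q}\max_j\Big(\sum_iy_{i,j}^2\Big)^{1/2}
 \leq C\,\E\Big\lVert\sum_i\eps_iy_i\Big\rVert_\infty.
\]
Adding these estimates over the \(L\) summands and using the inequalities
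of Minkowski and Jensen gives \eqref{eq:cotype} for \(X\).

Sending a vertex of \(H\) to its vector of distances to all vertices is an
isometric embedding into \(\ell_\infty^N\). Applying it in each factor
embeds \(G\) isometrically into \(X\). For this map every edge has length
one, while the mean distance is
\(\gtrsim L\log N\gtrsim(q\log C)/\delta\). Jensen's inequality gives the
claim for every \(p\).
\end{proof}

In this range of parameters, the first bound in \eqref{eq:main} is thus
optimal up to a universal factor when \(K=1\) and \(p\leq q\log C\). The
same dependence on \(C\) carries over to the distortion bound of
\cite[Corollary~5.2]{Pol}.

\begin{corollary}\label{cor:distortion}
Let \(G\) and \(X\) be as in Theorem~\ref{thm:main}, and let \(d_G\) be
the graph distance. If \(f:V\to X\) satisfies
\(d_G(u,v)\leq\norm{f(u)-f(v)}_X\leq D\,d_G(u,v)\) for all \(u,v\), then
\[
 D\gtrsim_d\frac{\delta\log n}{Kq(1+\log C)}.
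\]
\end{corollary}

\begin{proof}
For \(p=1\), the left side of \eqref{eq:gamma} is \(\gtrsim_d\log n\) and
the right side is at most \(\gamma D\). Apply \eqref{eq:main}.
\end{proof}

\end{document}
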